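\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Gravitational Collapse without Singularities]
{On Gravitational Collapse without Singularities\\ under the Classical Energy Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<|Q|<M$. We construct a smooth space-time in which a star, initially at rest on an asymptotically flat $\R^3$, collapses to a Reissner--Nordstr\"om black hole of mass $M$ and charge $Q$, and yet every timelike or null geodesic is complete. Closed trapped surfaces form, and the dominant energy condition, the strong energy condition and the generic condition all hold. Of the hypotheses of the Hawking--Penrose theorem only chronology fails, and it fails only behind the inner horizon. We also replace the ring singularity of any subextremal Kerr black hole by a smooth body satisfying both energy conditions, so as to obtain a geodesically complete space-time.
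\end{abstract}

\maketitle

\section{Introduction}

The prediction that gravitational collapse ends in a singularity rests on two theorems, and both assume something about causality. Penrose~\cite{penrose} requires a non-compact Cauchy surface. Hawking and Penrose~\cite{hp} require only {\em chronology\/}, the absence of closed timelike curves: a chronological space-time which satisfies the strong energy condition and the generic condition, and which contains a closed trapped surface, has an incomplete causal geodesic. This leaves open whether a collapsing body could avoid a singularity by violating causality deep inside the black hole. The Kerr solution does have closed timelike curves there. Hawking~\cite{hawking} showed that for a closed contracting universe no causality assumption is needed, and Hawking and Ellis~\cite[\S8.2]{he} expected that causality violation offers no escape in general.

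In this paper, we show that for the collapse of an isolated body it does offer one. Space-times are smooth, connected, four-dimensional and time oriented, with signature $(-+++)$ and Einstein tensor $G$. We say that the {\em energy conditions\/} hold if
\begin{equation}\label{ec}
 G(X,Y)\geq0,\qquad \Ric(X,X)\geq0,
\end{equation}
for all future causal vectors $X,Y$. These are the dominant and the strong energy conditions. They hold {\em strictly\/} if both inequalities are strict for $X,Y\neq0$. The {\em generic condition\/} asks that every inextendible causal geodesic $c$ contain a point where $\dot c_{[a}R_{b]de[f}\dot c_{h]}\dot c^d\dot c^e\neq0$. Any point where $\Ric(\dot c,\dot c)\neq0$ is such a point.

Several singularity theorems tolerate closed timelike curves at the price of another hypothesis. Tipler~\cite{tipler} assumes a positive lower bound for the energy density along a generator of the Cauchy horizon. Kriele~\cite{kriele}, and Maeda and Ishibashi~\cite{mi}, restrict the way in which chronology is violated, and Minguzzi~\cite{minguzzi} assumes past reflectivity. In the opposite direction, Newman~\cite{newman} derived from G\"odel's universe an example which shows that chronology cannot simply be deleted from the theorem of Hawking and Penrose. In his example chronology is violated everywhere, so that there is no initial surface from which a collapse could start. We refer to~\cite{senovilla} for a survey. Ori~\cite{ori} showed that closed timelike curves can develop from regular asymptotically flat data under the energy conditions, but he does not obtain a complete space-time.

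By a {\em partial Cauchy surface\/} we mean an acausal spacelike hypersurface without boundary which is a closed subset of the space-time. Our main result is:

\begin{thm}\label{main}
Let $0<|Q|<M$. There is a space-time $(\M,g)$ with the following properties.
\begin{itemize}
\item[(i)] The dominant energy condition, the strong energy condition and the generic condition hold.
\item[(ii)] Every timelike or null geodesic is complete.
\item[(iii)] There is a totally geodesic partial Cauchy surface $S\cong\R^3$ whose past is static. Outside a compact set, $S$ is the end of a static slice of the Reissner--Nordstr\"om solution with mass $M$ and charge $Q$.
\item[(iv)] The Cauchy development of $S$ describes the collapse of a spherical star to a black hole. Outside the star it is part of the Reissner--Nordstr\"om solution, and it contains closed trapped surfaces.
\item[(v)] Every closed causal curve lies inside the black hole, behind the inner horizon.
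\end{itemize}
\end{thm}

The same method applies to eternal rotating black holes in vacuum. Let $r_-=M-\sqrt{M^2-a^2}$ be the radius of the inner horizon of the Kerr solution.

\begin{thm}\label{kerr}
Let $0<|a|<M$ and $0<r_0<r_-$. There is a geodesically complete space-time satisfying the dominant and strong energy conditions which consists of the part $r\geq r_0$ of the maximally extended Kerr solution, together with a stationary body $\R\times\{\text{ball}\}$ in place of each component of $r<r_0$.
\end{thm}

These results should be compared with two known kinds of example. The regular black holes of Bardeen~\cite{bardeen} and Hayward~\cite{hayward} have no singularity, but they violate the strong energy condition, see~\cite{borde,zaslavskii}. Their usual rotating versions violate even the weak energy condition~\cite{torres}. Charged shells which bounce behind the inner horizon~\cite{bounce,boulware} satisfy the energy conditions, but a timelike singularity remains in the region outside the shell. Our star is such a shell, and the main point is to remove that singularity without losing~\eqref{ec}. The suggestion that a non-singular body might sit inside the inner horizon of the Kerr solution was made in~\cite{kerr}.

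The source of positive energy in our construction is twist. The twist of a timelike Killing field contributes to the Einstein tensor a quadratic term which satisfies~\eqref{ec} strictly, whereas its derivative enters only linearly. This is visible in the solution of Som and Raychaudhuri~\cite{som}, and Nardmann~\cite{nardmann} used it to produce metrics satisfying~\eqref{ec} on a given compact set. The difficulty for us is to join a strongly twisted region to a prescribed exterior in which there is no energy to spare. We first add to the metric a sum of subharmonic potentials, with prescribed singularities along many orbits of the Killing field. This restores~\eqref{ec} away from those orbits. We then replace each singularity by a small twisted core. Covering a region by many rescaled copies of one local model is an idea taken from Lohkamp's work on negative Ricci curvature~\cite{lohkamp}.

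The paper is organized as follows. Section~\ref{prelim} contains a perturbation estimate for the energy conditions, a smoothing lemma for thin shells, the construction of the core, and some facts on geodesics. In Section~\ref{stationary} we show that the energy conditions can always be restored inside a stationary world tube, and deduce Theorem~\ref{kerr}. In Section~\ref{dynamical} we construct the star and prove Theorem~\ref{main}. Two curvature calculations are collected in an appendix.

\section{Preliminaries}\label{prelim}

It is convenient to measure~\eqref{ec} by a single number. Fix a future timelike vector field $Z$. At each point, let $\mathcal V$ be the set of vectors $Z/|g(Z,Z)|^{1/2}+X$, where $X\perp Z$ and $g(X,X)\leq1$. For a symmetric tensor $T$, write $\overline T=T-\frac12(\tr_gT)g$, and set:
\[
 \mu(g,T)=\min_{X,Y\in\mathcal V}\min\bigl\{T(X,Y),\,\overline T(X,X)\bigr\},
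 \qquad \mu(g)=\mu\bigl(g,G(g)\bigr).
\]
The energy conditions hold where $\mu(g)\geq0$, and they hold strictly where $\mu(g)>0$. As a minimum of linear functions, $\mu(g,\cdot)$ is positively homogeneous, Lipschitz and superadditive. Using orthonormal frames which depend smoothly on $(g,Z)$, we also see that, locally uniformly in $(g,Z)$:
\begin{equation}\label{lip}
 |\mu(g,T)-\mu(g',T)|\leq C\,|g-g'|\,|T|.
\end{equation}
Here and below, $|\cdot|$ is the Euclidean norm of the components in the coordinates at hand.

Given a coordinate system, define:
\[
 (P_gh)_{ab}=\tfrac12g^{cd}\bigl(\D_c\D_ah_{bd}+\D_c\D_bh_{ad}-\D_c\D_dh_{ab}-\D_a\D_bh_{cd}\bigr),
 \qquad L_gh=\overline{P_gh}.
\]
These are the principal parts of the Ricci and Einstein tensors. They transform as tensors under affine changes of coordinates.

\begin{lemma}\label{perturb}
Suppose that the components of $(g,Z)$ range in a compact set of pairs consisting of a Lorentzian form and a timelike vector. Then there are constants $c,C>0$, depending only on this set, such that wherever $|h|\leq c$, the metric $g+h$ is Lorentzian, $Z$ is timelike for it, and
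\[
 \mu(g+h)\geq\mu(g)+\mu(g,L_gh)-C\mathcal E,
\]
where
\[
 \mathcal E=|h|\bigl(|\D^2g|+|\D g|^2+|\D^2h|\bigr)+|\D g|\,|\D h|+|\D h|^2.
\]
\end{lemma}
\begin{proof}
We have $G(g)=L_gg+\mathcal Q_g(\D g,\D g)$, where $\mathcal Q_g$ is a quadratic form, and the coefficients of $L_g$ and $\mathcal Q_g$ are smooth functions of $g$. Hence $|G(g+h)-G(g)-L_gh|\leq C\mathcal E$. By~\eqref{lip}, replacing $g+h$ by $g$ in the first argument of $\mu$ costs at most $C|h|\,|G(g+h)|\leq C\mathcal E$. Superadditivity now gives the result.
\end{proof}

On $\R\times\R^3$, with coordinates $(t,y)$ and $Z=\D_t$, let
\[
 \eta=-dt^2+dy^2,\qquad k=-dt^2-dy^2.
\]
For a function $v=v(y)$ one finds $P_\eta(vk)=\frac12\Delta v\,(dt^2+dy^2)$. Thus $vk$ is the field of dust at rest:
\begin{equation}\label{dust}
 L_\eta(vk)=\Delta v\,dt^2,\qquad
 \mu\bigl(\eta,L_\eta(vk)\bigr)=\tfrac12\Delta v\quad\text{if $\Delta v\geq0$}.
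\end{equation}

Our first use of Lemma~\ref{perturb} is to thicken a thin shell in the sense of Israel~\cite{israel}; compare~\cite{miao} for the smoothing of Riemannian corners. Let $g^\pm=ds^2+q^\pm_s$ be Lorentzian metrics on $(-s_0,s_0)\times\R\times S^2$ with $q^+_0=q^-_0=q$. Let $\tau$ be the coordinate on $\R$, and assume that $Z=\D_\tau$ is timelike. Denote by $\Theta^\pm=\frac12\D_sq^\pm_s|_{s=0}$ the two second fundamental forms of $\{s=0\}$. The {\em surface stress\/} is:
\[
 \Sigma=-(\Theta^+-\Theta^-)+\tr_q(\Theta^+-\Theta^-)\,q,
\]
regarded as a space-time tensor which annihilates $\D_s$.

\begin{lemma}\label{smooth}
Suppose that $g^\pm$ satisfy the energy conditions, that they are independent of $\tau$ on each of the two ends $|\tau|\geq\tau_0$, and that $\mu(g^\pm,\Sigma)>0$ on $\{s=0\}$. Then for all small $\eps>0$ there is a smooth metric $g$ which equals $g^\pm$ for $\pm s\geq\eps$, and which satisfies the energy conditions strictly for $|s|<\eps$. It is an affine combination of $g^+$ and $g^-$ with coefficients depending only on $s$.
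\end{lemma}
\begin{proof}
Choose a smooth function $\psi$, vanishing for $s\leq-1$, such that $\psi''$ is even, positive exactly on $(-1,1)$, increasing on $[-1,0]$, and of integral one. Then $\psi(s)-s=\psi(-s)$, and $0\leq\psi\leq\psi'\leq\psi''$ on $[-1,0]$. Let $\psi_\eps(s)=\eps\psi(s/\eps)$. The tensor $b=(g^+-g^-)/s$ is smooth, annihilates $\D_s$, and equals $2(\Theta^+-\Theta^-)$ at $s=0$. Set:
\[
 g=g^-+\psi_\eps(s)\,b=g^++\psi_\eps(-s)\,b.
\]
For $-\eps<s\leq0$ we have $\psi_\eps\leq\eps$, $\psi'_\eps\leq1$, and $\psi_\eps+\psi'_\eps\leq2\eps\psi''_\eps$. Therefore $h=\psi_\eps b$ satisfies:
\[
 L_{g^-}h=\psi''_\eps\,\bigl(\Sigma+O(\eps)\bigr),\qquad \mathcal E\leq C\eps\,\psi''_\eps.
\]
All constants are uniform, since only a compact range of $\tau$ has to be considered. Lemma~\ref{perturb} gives $\mu(g)\geq(c-C\eps)\psi_\eps''$ with $c>0$, and this is positive for small $\eps$. For $0\leq s<\eps$, the same argument applies to the second expression for $g$.
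\end{proof}

\begin{defn}
Let $\Omega\subset\R^3$ be open. A Lorentzian metric on $\R\times\Omega$ is {\em stationary\/} if its components are independent of $t$, and $\D_t$ is timelike.
\end{defn}

Such a metric can be written as
\begin{equation}\label{form}
 g=-N^2(dt+\theta)^2+\gamma,
\end{equation}
with a positive function $N$, a one-form $\theta$, and a Riemannian metric $\gamma$ on $\Omega$. We stress that the level sets of $t$ are not required to be spacelike. The next lemma provides the core.

\begin{lemma}\label{core}
There is a stationary metric $\eta+h_0$ on $\R\times\R^3$ which satisfies the energy conditions strictly everywhere, and such that, for some $\delta,r_*>0$:
\[
 h_0=\delta\,|y|^{-3/2}\,k\qquad\text{for $|y|\geq r_*$}.
\]
\end{lemma}
\begin{proof}
Let $A$ be a vector field on $\R^3$, let $B=\curl A$, and for $\Lambda>0$ consider
\[
 g_1=-(dt+\Lambda A\cdot dy)^2+dy^2.
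\]
The curvature of $g_1$ is computed in the appendix, with the result:
\begin{equation}\label{twist}
 \mu(g_1)\geq\tfrac12\Lambda^2|B|^2-\Lambda\,|\curl B|.
\end{equation}
We choose $A$ so that $B$ has no zeros and $\curl B$ has compact support. Write $r=|y|$, fix a unit vector $e$, and let
\[
 A=f_1(r)\,e\times y+f_2(r)\,e.
\]
Here $f_1,f_2$ are smooth functions of $r^2$, with $f_1>0$ everywhere, $f_1=r^{-3}$ for $r\geq1$, $f_2'<0$ for $0<r\leq1$, and $f_2=0$ for $r\geq2$. If $\vartheta$ is the angle between $y$ and $e$, then
\[
 |B|^2=4f_1^2\cos^2\vartheta+\bigl((2f_1+rf_1')^2+f_2'^{\,2}\bigr)\sin^2\vartheta.
\]
This is positive everywhere, since $2f_1+rf_1'\neq0$ at $r=0$ and for $r\geq1$, while $f_2'\neq0$ in between. For $r\geq2$, $A$ is divergence free and has harmonic components, hence $\curl B=0$. By~\eqref{twist} we can fix $\Lambda$ so large that $\mu(g_1)>0$ on all of $\R^3$. Note that $\D^j(g_1-\eta)=O(r^{-2-j})$.

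Next, let $v$ be a smooth function equal to $r^{-3/2}$ for $r\geq1$, and set $g_2=g_1+\delta vk$. Since $\Delta r^{-3/2}=\frac34r^{-7/2}$, Lemma~\ref{perturb} together with~\eqref{lip} and~\eqref{dust} gives, for small $\delta>0$ and $r\geq1$:
\[
 \mu(g_2)\geq\mu(g_1)+\delta\bigl(\tfrac38r^{-7/2}-Cr^{-5}\bigr),
\]
with $C$ independent of $\delta$. Thus $\mu(g_2)\geq\frac14\delta r^{-7/2}$ outside a ball which does not depend on $\delta$. Fix $\delta$ so small that $\mu(g_2)>0$ on this ball too.

Finally, we remove the twist at large distances. Let $\chi$ be a smooth function equal to $0$ for $r\leq1/2$ and to $1$ for $r\geq1$, and define:
\[
 \eta+h_0=g_2-\chi(r/r_*)\,(g_1-\eta).
\]
The last term is supported in $r\geq r_*/2$, and its derivatives of order $j\leq2$ are $O(r^{-2-j})$ uniformly in $r_*$. On its support, Lemma~\ref{perturb} gives $\mu(\eta+h_0)\geq\frac14\delta r^{-7/2}-Cr^{-4}$, which is positive if $r_*$ is large.
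\end{proof}

We will need to cut off the potential $r^{-3/2}$ while keeping it subharmonic. Let $w=4r^2/(1-r^2)$, let $\zeta=e^{-w}$ for $r<1$ and $\zeta=0$ for $r\geq1$, and set:
\[
 \phi(y)=r^{-3/2}\zeta(r).
\]
The function $\zeta(|y|)$ is smooth on $\R^3$, and $\zeta(0)=1$.

\begin{lemma}\label{profile}
The function $\Delta\phi$ is positive for $0<r<1$, and it is bounded below by a positive constant for $0<r\leq1/2$. Moreover, on $\R^3\setminus\{0\}$:
\[
 \phi+|\D\phi|+|\D^2\phi|\leq C\Delta\phi,\qquad |\D\phi|^2\leq C\phi\,\Delta\phi.
\]
\end{lemma}
\begin{proof}
For $0<r<1$ we have $w'=8r/(1-r^2)^2$ and $w''=w'/r+\frac12(1-r^2)w'^{\,2}$. Hence
\[
 \Delta\phi=\Bigl(w'^{\,2}-w''+\frac{w'}r+\frac3{4r^2}\Bigr)\phi\geq\tfrac12\bigl(w'^{\,2}+r^{-2}\bigr)\phi.
\]
On the other hand, $|\D\phi|\leq C(w'+r^{-1})\phi$ and $|\D^2\phi|\leq C(w'^{\,2}+r^{-2})\phi$.
\end{proof}

We turn to geodesics. To prove completeness, it suffices to show that a geodesic $c\colon[0,1)\to\M$ has an endpoint, for then it extends as a geodesic. We will use the following theorem of Carter~\cite{carter}, see also~\cite[Chapter~4]{oneill}:
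\begin{quote}
{\em In the maximal analytic extension of a subextremal Kerr or Reissner--Nordstr\"om solution, a geodesic defined on $[0,1)$ along which $r$ is bounded below by a positive constant has an endpoint.}
\end{quote}

\begin{lemma}\label{tube}
Let $0<r_1<r_2$. Suppose that a space-time contains one or several isometric copies of a stationary region $\R\times\Omega$, where $\Omega\supset\{|x|\leq r_2\}$. Let $c$ be a geodesic defined on $[0,1)$ such that $g(\D_t,\dot c)$ is bounded on the parts of $c$ which lie in these copies. Then either $c$ has an endpoint, or $c$ eventually avoids all the tubes $\R\times\{|x|<r_1\}$.
\end{lemma}
\begin{proof}
By~\eqref{form}, $g(\D_t,\dot c)=-N^2(\dot t+\theta(\dot x))$ and $\gamma(\dot x,\dot x)=g(\dot c,\dot c)+N^{-2}g(\D_t,\dot c)^2$. Thus $\dot x$ and $\dot t$ are uniformly bounded wherever $|x|\leq r_2$. If $|x|<r_1$ at a parameter value close enough to $1$, then $c$ cannot reach $|x|=r_2$ in the time that remains, and it converges.
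\end{proof}

\section{The Stationary Case}\label{stationary}

This section is devoted to the following proposition, from which Theorem~\ref{kerr} will follow.

\begin{prop}\label{fill}
Let $\Omega\subset\R^3$ be open, let $K\subset\Omega$ be compact, and let $g$ be a stationary metric on $\R\times\Omega$ which satisfies the energy conditions over $\Omega\setminus K$. Then there are an open set $\Omega'$ with $K\subset\Omega'\subset\subset\Omega$, and a stationary metric $g'$ on $\R\times\Omega$, such that $g'$ satisfies the energy conditions strictly over $\Omega'$, and agrees with $g$ to infinite order at every other point.
\end{prop}
\begin{proof}
Write $g$ as in~\eqref{form}, and take $Z=\D_t$. To each $z\in K$ we attach the affine coordinates:
\[
 t_z=N(z)\bigl(t+\theta_z(x-z)\bigr),\qquad y_z=\gamma(z)^{1/2}(x-z).
\]
In these coordinates, $Z$ is a positive multiple of $\D/\D t_z$, the components of $g$ depend only on $y_z$, and $g=\eta+O(|y_z|)$. The linear parts of these coordinate changes and of their inverses are bounded uniformly in $z$. In particular, $c_0^{-1}|x-z|\leq|y_z|\leq c_0|x-z|$ for some $c_0\geq1$.

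Let $\ell>0$ be small, and let $z_1,\dots,z_n$ be a maximal subset of $K$ whose mutual distances are at least $\ell/(2c_0)$. Write $(t_i,y_i)$ for the coordinates attached to $z_i$. The sets $\{|y_i|\leq\ell/2\}$ cover $K$. Each point lies in a number of the sets $\{|y_i|<\ell\}$ which is bounded independently of $\ell$. Let $\Omega'$ be the union of the latter sets. For small $\ell$, it is contained in a fixed compact subset of $\Omega$.

Put $\eps=\ell^{5/3}$. Let $h_i$ be the tensor whose components in the coordinates $(t_i,y_i)$ are
\[
 \zeta(|y_i|/\ell)\,h_0(y_i/\eps),
\]
with $h_0$ as in Lemma~\ref{core}, and define:
\[
 g'=g+h,\qquad h=\sum_{i=1}^nh_i.
\]
This tensor is smooth and independent of $t$, and it agrees with $g$ to infinite order outside $\Omega'$. We examine it first away from the points $z_i$, and then near them. Let $\rho\geq r_*$ be a large number. The constants $C$ below depend neither on $\rho$ nor on $\ell$.

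Consider the region where $|y_i|\geq\rho\eps$ for all $i$. Since $(\eps/\ell)^{3/2}=\ell$, we have there $h_i=v_ik_i$, where
\[
 k_i=-dt_i^2-dy_i^2,\qquad v_i=\delta\ell\,\phi(y_i/\ell)\leq\delta\rho^{-3/2}.
\]
Let $d_i=\delta\ell^{-1}(\Delta\phi)(y_i/\ell)$ be the Laplacian of $v_i$ with respect to $y_i$. Lemma~\ref{profile} gives:
\[
 |h_i|+|\D h_i|\leq C\ell\,d_i,\qquad |\D^2h_i|\leq Cd_i,\qquad |\D h_i|^2\leq C\rho^{-3/2}d_i.
\]
Since the overlap is bounded, it follows that $|h|\leq C\rho^{-3/2}$, and that the error term of Lemma~\ref{perturb} satisfies:
\[
 \mathcal E\leq C\bigl(\ell+\rho^{-3/2}\bigr)\sum_id_i.
\]
We compute $L_gh_i$ in the coordinates $(t_i,y_i)$, in which $g=\eta+O(\ell)$ on the support of $h_i$. By~\eqref{lip} and~\eqref{dust}, $\mu(g,L_gh_i)\geq(\frac12-C\ell)d_i$. We may therefore fix $\rho$ so large that, for all small $\ell$, the metric $g'$ is stationary in this region and satisfies:
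\begin{equation}\label{gain}
 \mu(g')\geq\mu(g)+\tfrac14\sum_id_i.
\end{equation}
Over $\Omega'\setminus K$ the right-hand side is positive, because $\mu(g)\geq0$ and some $d_i$ is positive. Over $K$, the function $\mu(g)$ is bounded, while by Lemma~\ref{profile} some $d_i$ is at least a fixed positive multiple of $\ell^{-1}$. Hence the right-hand side of~\eqref{gain} is positive there as well, if $\ell$ is small.

Now consider the region $|y_i|\leq\rho\eps$, with $\rho$ fixed. Set $(t_i,y_i)=\eps(t',y')$. The components of $\eps^{-2}g'$ in the coordinates $(t',y')$ are the components of $g'$ in the coordinates $(t_i,y_i)$, evaluated at $y_i=\eps y'$:
\[
 g(\eps y')+\zeta(\eps|y'|/\ell)\,h_0(y')+\sum_{j\neq i}h_j(\eps y').
\]
Let $\ell\to0$, so that $\eps/\ell\to0$. On $|y'|\leq\rho$, the first term tends to $\eta$ and the second to $h_0$ in $C^2$. For $j\neq i$, the ratio $|y_j|/\ell$ is bounded away from zero here. Hence the derivatives of $h_j$ of order $m\leq2$ with respect to $y'$ are $O(\ell(\eps/\ell)^m)$, and the last sum, which has a bounded number of non-zero terms at each point, tends to zero in $C^2$. Thus $\eps^{-2}g'\to\eta+h_0$ in $C^2$ on $|y'|\leq\rho$, uniformly in $i$. The limit is stationary and satisfies the energy conditions strictly. These properties are open in $C^2$ on a compact set, and are unaffected by a constant factor. So they hold for $g'$ when $\ell$ is small.
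\end{proof}

\begin{proof}[Proof of Theorem~\ref{kerr}]
In Boyer--Lindquist coordinates, with $\varrho^2=r^2+a^2\cos^2\vartheta$ and $\Delta_r=r^2-2Mr+a^2$, the Kerr metric is
\[
 -\frac{\Delta_r}{\varrho^2}\bigl(dt-a\sin^2\vartheta\,d\varphi\bigr)^2
 +\frac{\sin^2\vartheta}{\varrho^2}\bigl((r^2+a^2)d\varphi-a\,dt\bigr)^2
 +\frac{\varrho^2}{\Delta_r}dr^2+\varrho^2d\vartheta^2.
\]
On $r=r_0$, the Killing field $\xi=\D_t+a(r_0^2+a^2)^{-1}\D_\varphi$ satisfies:
\[
 g(\xi,\xi)=-\frac{\Delta_r\,\varrho^2}{(r_0^2+a^2)^2}<0.
\]
Hence $\xi$ is timelike for $|r-r_0|<3d$, for some small $d>0$. Regard $r$, $\vartheta$ and $\varphi-at/(r_0^2+a^2)$ as polar coordinates on $\R^3$. In these coordinates $\xi=\D_t$, and we have a stationary metric over a spherical shell. Write it in the form~\eqref{form}, and use a cut-off function to change $(N,\theta,\gamma)$ within $r_0-2d\leq r\leq r_0-d$ to the Minkowski values $(1,0,dx^2)$. The metric then extends over the whole ball. Apply Proposition~\ref{fill} with $\Omega=\{r<r_0\}$ and $K=\{r\leq r_0-d\}$, and insert a copy of the result in place of each component of $\{r<r_0\}$. The space-time so obtained is smooth and satisfies the energy conditions.

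The field $\xi$ extends to a Killing field of the maximal Kerr solution, given up to sign by the same formula in every block, see~\cite[Chapter~3]{oneill}. Hence it is a Killing field of the new space-time, and $g(\xi,\dot c)$ is constant along any geodesic $c$ defined on $[0,1)$. By Lemma~\ref{tube}, with $r_1=r_0+d$ and $r_2=r_0+2d$, either $c$ has an endpoint, or it is eventually a Kerr geodesic with $r\geq r_1$. In the second case it has an endpoint by Carter's theorem, and this endpoint lies in the part $r\geq r_1$, which we have kept.
\end{proof}

\noindent{\em Remark\/}. These space-times do not satisfy the generic condition, which fails along the generators of the horizons. In the next section, every such generator will pass through the star.

\section{The Dynamical Case}\label{dynamical}

We now prove Theorem~\ref{main}. Let
\[
 g^+=-f\,dt^2+f^{-1}dr^2+r^2g_{S^2},\qquad f(r)=1-\frac{2M}r+\frac{Q^2}{r^2},
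\]
be the Reissner--Nordstr\"om metric, and let $r_-<r_+$ now denote the zeros of $f$. The Einstein tensor of $g^+$ is that of a Maxwell field, so the energy conditions hold. The maximal extension is a warped product of a plane with $S^2$, see~\cite[\S5.5]{he}. On this plane we use null coordinates $(U,V)$, increasing to the future, in which the horizons lie on the lines where $U$ or $V$ is an integer. We will meet six blocks:
\[
\begin{array}{lll}
 \mathrm{I}=(-1,0)\times(0,1), & \mathrm{I}'=(1,2)\times(2,3), & \text{where $r>r_+$},\\[.5ex]
 \mathrm{II}=(0,1)\times(0,1), & \mathrm{II}'=(1,2)\times(1,2), & \text{where $r_-<r<r_+$},\\[.5ex]
 \mathrm{III}\subset(1,2)\times(0,1), & \mathrm{IV}\subset(0,1)\times(1,2), & \text{where $r<r_-$}.
\end{array}
\]
The blocks III and IV are the halves of these squares on which $|V-U|<1$. Each ends in a timelike singularity at $|V-U|=1$. They touch at the bifurcation sphere $U=V=1$ of the inner horizon. The spheres in II are closed trapped surfaces.

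The star will be a thickened shell which travels through I, II, III, II$'$ and I$'$, as in~\cite{bounce,boulware}. It covers the singularity of III, but not that of IV. To control the geodesics, we arrange that it be at rest at early and at late times.

Let the shell have area radius $R(\tau)$ at proper time $\tau$, and suppose for the moment that its interior is flat. Set:
\[
 \alpha=\bigl(1+\dot R^2\bigr)^{1/2},\qquad \beta=\bigl(f(R)+\dot R^2\bigr)^{1/2}.
\]
As recalled in the appendix, if $\beta>0$ is the derivative of $r$ along the outward normal on the outer side, then the surface stress has energy density $\sigma$ and tangential pressure $p$ given by:
\begin{equation}\label{junction}
 \sigma=\frac{2(\alpha-\beta)}R,\qquad
 p=\frac{\beta-\alpha}R+\frac{\ddot R+f'(R)/2}\beta-\frac{\ddot R}\alpha.
\end{equation}
In an orthonormal frame, $\Sigma=\operatorname{diag}(\sigma,0,p,p)$ and $\overline\Sigma=\frac12\operatorname{diag}(\sigma+2p,\sigma-2p,\sigma,\sigma)$. Thus $\mu(g,\Sigma)>0$ as soon as
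\begin{equation}\label{good}
 |p|<\sigma/2.
\end{equation}

\begin{lemma}\label{motion}
There is a smooth, positive, even function $R(\tau)$, non-decreasing for $\tau\geq0$, with $R(0)<r_-$, and equal to a constant greater than $r_+$ for large $|\tau|$, such that $f(R)+\dot R^2>0$ and~\eqref{good} hold for all $\tau$.
\end{lemma}
\begin{proof}
For small $\kappa>0$, consider the functions:
\[
 \alpha_0(R)=\frac{(2M+\kappa^2)R-Q^2}{2\kappa R^{3/2}},\qquad
 \beta_0(R)=\alpha_0(R)-\kappa R^{-1/2}.
\]
They satisfy $\alpha_0^2-\beta_0^2=1-f$. The function $\alpha_0$ tends to $-\infty$ at $0$ and to $0$ at $\infty$, and it has a single critical point. It is non-positive for $R\leq Q^2/(2M+\kappa^2)$, and it tends to $\infty$ as $\kappa\to0$ at each fixed $R>Q^2/2M$. Consequently, for small $\kappa$, the equation $\alpha_0=1$ has exactly two roots $R_1<R_2$, both simple, and
\[
 R_1\to Q^2/2M,\qquad R_2\to\infty,\qquad\text{as $\kappa\to0$}.
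\]
Since $r_-=Q^2/r_+>Q^2/2M$, we have $R_1<r_-$ and $R_2>r_+$ for small $\kappa$. Also, $\beta_0\geq1-\kappa R_1^{-1/2}>0$ on $[R_1,R_2]$.

Let $R$ solve $\ddot R=\alpha_0\alpha_0'(R)$ with $R(0)=R_1$ and $\dot R(0)=0$. Then $1+\dot R^2=\alpha_0^2$, and $R$ increases until it reaches $R_2$ at some time $\tau_2$, where $\dot R=0$ and $\ddot R<0$. Along this solution $\alpha=\alpha_0$ and $\beta=\beta_0$. Since $\ddot R=\alpha_0\alpha_0'$ and $\ddot R+f'/2=\beta_0\beta_0'$, Equation~\eqref{junction} gives:
\[
 \sigma=2\kappa R^{-3/2},\qquad p=\frac{\beta_0-\alpha_0}R+(\beta_0-\alpha_0)'=-\frac\sigma4,
\]
and~\eqref{good} holds.

It remains to stop the shell. For a shell at rest at a large radius $R$, Equation~\eqref{junction} gives $\sigma=2MR^{-2}+O(R^{-3})$ and $p=O(R^{-3})$. Fix $\kappa$ so small that~\eqref{good} also holds for a shell at rest at $R_2$. Since $p$ is affine in $\ddot R$ and $\sigma$ does not depend on it, \eqref{good} holds for all $(R,\dot R,\ddot R)$ in a neighborhood of the segment
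\[
 J=\{(R_2,0,z):\ \ddot R(\tau_2)\leq z\leq0\}.
\]
Take $d>0$ so small that $\ddot R<0$ on $[\tau_2-d,\tau_2+d]$. Choose a smooth function $0\leq\chi\leq1$, equal to $1$ for $\tau\leq\tau_2-d$ and to $0$ for $\tau\geq\tau_2+d$, such that
\[
 \int_{\tau_2-d}^{\tau_2+d}\chi\ddot R\,d\tau=\int_{\tau_2-d}^{\tau_2}\ddot R\,d\tau.
\]
For $\tau\geq0$, replace $R$ by the function with the same initial values and with second derivative $\chi\ddot R$. The new function is non-decreasing, and is constant for $\tau\geq\tau_2+d$. For $\tau\geq\tau_2-d$ its two-jet is as close to $J$ as we please, provided $d$ is small. We extend it evenly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin by constructing the star. The blocks I, II and III are covered by ingoing coordinates, in which $g^+=-f\,dv^2+2\,dv\,dr+r^2g_{S^2}$. With $R$ as in Lemma~\ref{motion}, define for $\tau\leq0$ a radial curve $\Gamma$ by
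\[
 r=R(\tau),\qquad \dot v=(\beta-\dot R)^{-1}.
\]
This makes sense because $\beta>0\geq\dot R$, and $\Gamma$ is timelike with proper time $\tau$. It is initially at rest in I, and at $\tau=0$ it is momentarily at rest in III. The time reflection of III which fixes $\Gamma(0)$ extends to an isometry exchanging II with II$'$ and I with I$'$. We use it to continue $\Gamma$ to $\tau\geq0$. The resulting curve is smooth, since in III it is given by $r=R$ and $\dot t=\beta/f(R)$, and both functions are even. Let $E$ be the closed region on the outer side of $\Gamma$. It consists of parts of I, II, III, II$'$, I$'$ and of the horizons between them, together with the whole closure of IV. On $E\setminus\mathrm{IV}$ we have $r\geq R(0)$.

For the interior we take, on a ball $|y|\leq2\max R$, the static spherically symmetric metric $g^-=\eta+\nu|y|^2k$. By Lemma~\ref{perturb} and~\eqref{dust}, $\mu(g^-)\geq3\nu-C\nu^2>0$ for small $\nu>0$. In this metric, consider the spherical world tube with area radius $R(\tau)$ at proper time $\tau$. Its induced metric is $-d\tau^2+R^2g_{S^2}$, the same as that of $\Gamma\times S^2$. Its second fundamental form is a continuous function of $(\nu,R,\dot R,\ddot R)$, and $(R,\dot R,\ddot R)$ ranges in a compact set. Hence the surface stress still satisfies~\eqref{good} for small $\nu$. Glue the inside of this tube to $E$, using Gaussian normal coordinates $(s,\tau)$ on both sides, with $s$ increasing outward. These coordinates exist on a neighborhood of uniform width, and the metrics are independent of $\tau$ for large $|\tau|$, because the tube is then at rest.

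Now apply Lemma~\ref{smooth}, with $\eps$ so small that the layer $|s|\leq\eps$ does not meet the closure of IV. We obtain a smooth spherically symmetric space-time $\M_0$. The closed region $W$ bounded by $s=\eps$ is the {\em star\/}. The energy conditions hold strictly in the interior of $W$, and the metric is $g^+$ outside it.

Where the shell is at rest, $\tau$ is on either side an affine function of the static time. We use this to extend $\tau$ to the inside of the star, and to the corresponding parts of I and I$'$. For large $\tau_0$, each of the regions $\M^\pm=\{\pm\tau>\tau_0\}$ is then isometric to one half of a static space-time $\R\times\R^3$, whose lapse and spatial metric are uniformly comparable to those of Minkowski space. Their boundaries are spacelike hypersurfaces. A future causal curve can cross $\D\M^-$ only out of $\M^-$, and $\D\M^+$ only into $\M^+$.

Next, we remove the singularity of IV. Fix $0<r_0<r_-$. In IV, replace $f$ by a smooth positive function which equals $f$ for $r\geq r_0/2$ and equals $1$ near $r=0$, and add the line $r=0$. This gives a smooth stationary metric over the ball $r<r_-$. Apply Proposition~\ref{fill} with $\Omega=\{r<r_0\}$ and $K=\{r\leq r_0/2\}$. The result is the space-time $(\M,g)$, and we continue to write IV for the modified block. The energy conditions hold throughout $\M$. They hold strictly in the interior of $W$ and in $\R\times\Omega'\subset\mathrm{IV}$, and at all other points $g$ agrees with $g^+$ to infinite order. The hypersurface $S=\D\M^-$ has the properties stated in (iii).

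\medskip
We turn to the causal structure. The fixed point set in $\M_0$ of the rotations about one axis is a timelike surface homeomorphic to a plane, and one half of it is the orbit space $\M_0/SO(3)$. Every Lorentzian plane is stably causal~\cite[Theorem~3.43]{bee}, and therefore carries a continuous function which increases strictly along future causal curves. Future causal curves in $\M_0$ project to future causal curves in the orbit space, so we obtain a rotation invariant function $\T$ with the same property on $\M_0$. A space-time with such a function is strongly causal, see~\cite{ms}. By~\cite[Proposition~6.4.7]{he} we conclude:
\begin{equation}\label{imprison}
 \parbox{0.82\textwidth}{\em A causal curve $c\colon[0,1)\to\M_0$ without endpoint eventually stays outside every compact set.}
\end{equation}

Let $\T_0$ be the value of $\T$ on the sphere $U=V=1$. A future causal curve in $\M$ can enter IV only through $\{V=1,\,U<1\}$, where $\T<\T_0$. It can leave IV only through $\{U=1,\,V>1\}$, where $\T>\T_0$. Outside IV it is a causal curve of $\M_0$. Hence {\em a causal curve which leaves\/ {\rm IV} never returns}, and every closed causal curve is contained in IV.

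Outside the star and IV, the coordinate $U$ does not decrease along future causal curves. Such a curve leaves IV at $U=1$. If it enters the star, it can come out only at a later point of the surface, since $\T$ increases. Therefore no future causal curve leads from IV, or from the part $U\geq0$ of the exterior of the star, to I. So these regions lie inside the black hole, whose event horizon is $U=0$. This proves (v).

Let $V_0<1$ be close to $1$, and follow the ingoing radial light ray $V=V_0$ from $S$ into the star. Being ingoing, it cannot cross the surface of the star again before it reaches the center. It does reach the center, for otherwise, by~\eqref{imprison}, it would remain ingoing forever in the static part $W\cap\M^+$, which is impossible. In the orbit space, this ray, the center and $S$ bound a compact triangle disjoint from IV. Past directed causal curves can leave the corresponding compact set only through $S$, and by~\eqref{imprison} the inextendible ones do leave it. Thus the Cauchy development of $S$ contains this set for each such $V_0$. It also contains $\M^-$. In particular, it contains all the points of I and II outside the star, and hence closed trapped surfaces. This proves (iv).

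\medskip
We now prove (ii). Let $c\colon[0,1)\to\M$ be a causal geodesic. We assume that it is future directed; the other case differs only by an exchange of $\M^+$ and $\M^-$. We must show that $c$ has an endpoint. By the above, $c$ eventually lies in IV, or eventually lies outside IV.

In the first case, $g(\D_t,\dot c)$ is eventually constant. Apply Lemma~\ref{tube} with $r_0<r_1<r_2<r_-$. Either $c$ has an endpoint, or it is eventually a geodesic of $g^+$ with $r\geq r_1$. Then Carter's theorem provides an endpoint in the part $r\geq r_1$ of the closure of IV, and this set belongs to $\M$.

In the second case, $c$ is eventually a geodesic of $\M_0$ lying in the closed set $\M_0\setminus\mathrm{IV}=\M\setminus\mathrm{IV}$. Suppose that it has no endpoint. If it eventually avoided $W$, it would be a geodesic of $g^+$ in $E$ with $r\geq R(0)$, contrary to Carter's theorem. So $c(\lambda_j)\in W$ for some sequence $\lambda_j\to1$. By~\eqref{imprison}, these points leave every compact subset of $W$, that is, $|\tau|\to\infty$ along them. We cannot have $\tau\to-\infty$ along a subsequence, because $c$ cannot enter $\M^-$, and $\tau$ increases along $c$ while it is there. Hence $c$ enters $\M^+$, and remains in it. In $\M^+$, the conservation of $g(\D_\tau,\dot c)$ bounds the velocity of $c$, as in the proof of Lemma~\ref{tube}. So $c$ has an endpoint after all, and (ii) follows.

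\medskip
Only the generic condition is left. Let $c\colon\R\to\M$ be a complete causal geodesic, and suppose that $\Ric(\dot c,\dot c)$ vanishes identically. Then $c$ avoids $\R\times\Omega'$ and the interior of $W$. It is therefore a complete geodesic of $g^+$ which lies in $E$ and does not meet $\Gamma\times S^2$. If $j$ is its angular momentum, then
\[
 0=\Ric(\dot c,\dot c)=\frac{Q^2}{r^4}\Bigl(\frac{2j^2}{r^2}-g(\dot c,\dot c)\Bigr),
\]
so that $c$ is radial and null. Along such a geodesic, $r$ is an affine function of the parameter. Being positive on $\R$, it is constant, and hence $c$ is a complete generator of a horizon. The horizons which meet $E$ are $U=0$, $U=1$, $V=1$ and $V=2$, and $\Gamma$ crosses all four of them. This contradiction proves (i), and the proof of Theorem~\ref{main} is complete.
\end{proof}

\noindent{\em Remark\/}. By the theorem of Hawking and Penrose, the block IV must actually contain closed timelike curves. Penrose's theorem applies to the Cauchy development of $S$, which is therefore incomplete; its incomplete geodesics continue smoothly across the Cauchy horizon. As in the singularity theorems themselves, the matter is constrained here only by the energy conditions, and we have not derived it from a field equation or an equation of state. Nor do we claim any stability. The inner horizon is expected to become singular under general perturbations of the initial data, so Theorem~\ref{main} does not bear on strong cosmic censorship. What it shows is that the energy conditions, the generic condition and a trapped surface do not force a singularity, even when they occur in the evolution of regular asymptotically flat data on $\R^3$.

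\appendix
\section*{Appendix}

Here we verify~\eqref{twist} and~\eqref{junction}. For the former we may absorb $\Lambda$ into $A$. The frame $e_0=\D_t$, $e_i=\D_i-A_i\D_t$ is orthonormal for $g_1$. With $F_{ij}=\D_iA_j-\D_jA_i=\epsilon_{ijk}B_k$, we have $[e_i,e_j]=-F_{ij}e_0$ and $[e_0,e_i]=0$. Koszul's formula gives:
\[
 \nabla_{e_0}e_0=0,\qquad \nabla_{e_i}e_j=-\tfrac12F_{ij}e_0,\qquad
 \nabla_{e_0}e_i=\nabla_{e_i}e_0=-\tfrac12F_{ij}e_j.
\]
It follows that:
\begin{align*}
 R(e_i,e_0)e_0&=\tfrac14F_{ij}F_{kj}\,e_k,\\
 R(e_0,e_i)e_j&=\tfrac12\D_iF_{jk}\,e_k-\tfrac14F_{ik}F_{jk}\,e_0,\\
 R(e_k,e_i)e_j&=\tfrac12(\D_iF_{kj}-\D_kF_{ij})\,e_0
 +\tfrac14\bigl(F_{ij}F_{kl}-F_{kj}F_{il}-2F_{ki}F_{jl}\bigr)e_l.
\end{align*}
Taking traces, we obtain:
\[
 R_{00}=\tfrac12|B|^2,\qquad R_{0i}=-\tfrac12(\curl B)_i,\qquad
 R_{ij}=\tfrac12\bigl(|B|^2\delta_{ij}-B_iB_j\bigr).
\]
The scalar curvature is $\frac12|B|^2$, and hence:
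\[
 G_{00}=\tfrac34|B|^2,\qquad G_{0i}=-\tfrac12(\curl B)_i,\qquad
 G_{ij}=\tfrac14|B|^2\delta_{ij}-\tfrac12B_iB_j.
\]
The matrix $R_{ij}$ is non-negative, and the eigenvalues of $G_{ij}$ are $\pm\frac14|B|^2$. Thus for $X,Y\in\mathcal V$, both $G(X,Y)$ and $\Ric(X,X)$ are at least $\frac12|B|^2-|\curl B|$, which is~\eqref{twist}.

For~\eqref{junction}, let $u=\dot v\,\D_v+\dot R\,\D_r$ be the unit tangent of a timelike curve in the plane with metric $-f\,dv^2+2\,dv\,dr$. Put $\beta=f\dot v-\dot R$. Then $\beta^2=f+\dot R^2$ and $\dot v(\beta-\dot R)=1$, and the outward unit normal is $n=\dot v\,\D_v+\beta\,\D_r$. The two angular principal curvatures of the corresponding spherical world tube equal $n(r)/r=\beta/R$. The third one, $\varkappa$, is determined by $\nabla_un=\varkappa u$, or equivalently by $\nabla_uu=\varkappa n$. Since the Hessian of $r$ in the plane is $f'/2$ times the metric, we have $\ddot R=-f'/2+\varkappa\beta$, so that
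\[
 \varkappa=\frac{\ddot R+f'/2}{\beta}.
\]
On the flat side the same formulas hold with $f=1$, and with $\alpha$ in place of $\beta$. Substituting both sets of principal curvatures into the definition of $\Sigma$ gives~\eqref{junction}. These expressions are unchanged under time reflection, so they hold along the whole of $\Gamma$.

\end{document}
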